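\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, a4wide}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\exend}{\hfill$\Diamond$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the geometric realization of substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  When the inflation of a substitution tiling acts unimodularly and
  hyperbolically on the first \v{C}ech cohomology, the tiling space has
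  a natural finite-to-one map to a torus. Barge and Gambaudo conjectured
  that this map is almost everywhere one-to-one. As a special case, they
  conjectured that unimodular Pisot tilings with minimal first
  cohomology have pure-point spectrum in any dimension. We prove the
  general conjecture on the line, with no Pisot assumption. We then show
  that both conjectures fail in every dimension $n\ge 2$, where every
  multiplicity occurs. Finally, we construct homological Pisot
  substitutions whose coincidence rank does not divide the norm of the
  inflation factor.
\end{abstract}

\keywords{Tiling cohomology, Dynamical spectra, Toral automorphisms,
  Coincidence rank}
\subjclass{37B52, 37D20, 52C23, 55N05}

\maketitle

\section{Introduction and previous results}\label{sec:intro}

The Spectre tilings are remarkably rigid. Baake, G\"ahler, Maz\'a\v{c}
and Sadun \cite{BGMS} traced this to a single fact. After the part that
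is annihilated by inflation has been discarded, the first cohomology of
the Anderson--Putnam complex is no larger than the return module, so no
class is left over that could produce new dynamics. They verify
pure-point spectrum for one self-similar tiling by a separate
computation, and the cohomology carries it to the whole family. It is
natural to ask whether small cohomology alone would have been enough.

Barge and Gambaudo \cite{BG} predicted that it would, as part of a more
general picture. Let $\Omega$ be the hull of a primitive, aperiodic
substitution tiling of $\RR^n$ with finite local complexity, and let
$\Phi\colon\Omega\to\Omega$ be the inflation. The unique
translation-invariant probability measure $\mu$ is also
$\Phi$-invariant. We call $\Phi$ \emph{homologically hyperbolic} if all
eigenvalues of $\Phi^*$ on $\check H^1(\Omega,\QQ)$ are algebraic units
of modulus different from $1$. In this case, \cite[Thm.~2]{BG} provides
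a continuous, finite-to-one map
\[
   G\colon \Omega \longrightarrow \TT^d, \qquad
   d=\dim\check H^1(\Omega,\QQ),
\]
which induces an isomorphism on first integral cohomology and
intertwines $\Phi$ with a hyperbolic toral automorphism. It is called
the \emph{geometric realization}. The following statements are
Conjectures 3 and 5 of \cite{BG}, the latter specialized to self-similar
tilings.
\begin{itemize}
\item[(A)] If $\Phi$ is homologically hyperbolic, $G$ is $\mu$-almost
  everywhere one-to-one.
\item[(B)] If the inflation factor $\lambda$ is a Pisot unit and
  $\check H^1(\Omega,\ZZ)$ has the smallest possible rank, namely
  $n\deg\lambda$, the translation action has pure-point spectrum.
\end{itemize}
For a Pisot factor, the map onto the maximal equicontinuous factor has
an almost everywhere constant, finite multiplicity. This is the
\emph{coincidence rank} $\crk(\Omega)$, and the spectrum is pure point
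exactly when $\crk(\Omega)=1$; see \cite{BKe}. Under the hypothesis of
(B), that map agrees with $G$, so (A) implies (B)
\cite[Cor.~7 and Thm.~8]{BG}. The self-similar Spectre tiling, with
$n=\deg\lambda=2$ and rank $4$, satisfies both the hypothesis and the
conclusion.

On the line, (B) goes back to Barge, Bruin, Jones and Sadun \cite{BBJS},
and Barge \cite{Barge} excluded multiplicity two. Conjecture (A) reaches
much further. When $\lambda$ is not a Pisot number, the flow is weakly
mixing \cite{Sol}, and there is no non-trivial equicontinuous factor to
work with. The closest result in that setting is due to Barge and
Kwapisz \cite{BKw2}. They proved the analogue of (A) for pseudo-Anosov
maps with orientable foliations and hyperbolic action on homology.

Here, we decide (A) in all dimensions. It is true for $n=1$, for Pisot
and non-Pisot factors alike (Theorem~\ref{thm:line}). For each $n\ge 2$,
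both (A) and (B) are false, and the multiplicity can be prescribed
(Theorem~\ref{thm:higher}). We also disprove the Coincidence Rank
Conjecture in the form stated in \cite[Conj.~3]{Barge} and
\cite[Conj.~2.2.3]{Adi} (Theorem~\ref{thm:norm}).

Our approach resembles that of \cite{BGMS} in two respects. We treat the chains of
the Anderson--Putnam complex as a module over a group ring, and we use
that the part which survives inflation has no more generators than the
return module. On the line, the group is the return module itself, in
place of the rotation group of \cite{BGMS}, and the count of generators
rules out a second sheet of $G$. In higher dimensions, the group is
finite. A computation with one representation at a time then shows that
extra sheets can be invisible to $\check H^1$.

Section~\ref{sec:strands} lifts tilings of the line to lattice paths and
introduces a multiplicity $m$. Section~\ref{sec:chains} turns $m$ into
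relations in a module, and Section~\ref{sec:embed} deduces $m=1$ and
with it (A). The counterexamples in higher dimensions appear in
Section~\ref{sec:covers}, and those concerning the norm in
Section~\ref{sec:norm}. These last two sections do not rely on the
results of the three before them.

\section{Geometry of strands and layers}\label{sec:strands}

Let $\varphi$ be a primitive, aperiodic substitution on an alphabet
$\cA$, with matrix $M$, inflation factor $\lambda$ and natural tile
lengths $\ell_a$. We may assume that $\varphi$ is \emph{proper}, which
means that all words $\varphi(a)$ have the same first letter and the
same last letter. Indeed, this is achieved by taking a power and
recoding by return words \cite{BD}, which changes neither the flow nor
$G$. Then $\Omega$ is the inverse limit of a bouquet $K$ of $|\cA|$
circles under $\varphi$, and $\check H^1(\Omega,\ZZ)$ is the direct
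limit of $\ZZ^{\cA}$ under $M^T$; see \cite{AP,BD}.

Define the (homological) return module as
\[
   \Gamma \,=\, \ZZ^{\cA}/\ker M^{|\cA|},
\]
and let $A$ be the map that $M$ induces on this free abelian group. The
eigenvalues of $A$ are those of $\Phi^*$. Until the end of
Section~\ref{sec:embed}, we assume that $\Phi$ is homologically
hyperbolic. Thus $A$ is a hyperbolic automorphism of
$\Gamma\simeq\ZZ^d$, and
$\check H^1(\Omega,\ZZ)=\operatorname{Hom}(\Gamma,\ZZ)$.

Write $[u]\in\Gamma$ for the class of a word $u$. Let
$E=\Gamma\otimes\RR=E^{\un}\oplus E^{\st}$ be the splitting into
expanding and contracting subspaces, with $x=x^{\un}+x^{\st}$. Length
defines a linear form $\ell$ on $E$ with $\ell([a])=\ell_a$ and
$\ell\circ A=\lambda\ell$. It vanishes on $E^{\st}$, and it need not be
injective on $\Gamma$.

We lift words to paths in $\Gamma$, in the manner of the strands of
\cite{BKw1}. An \emph{edge} $e=(x,a)$ runs from $x\in\Gamma$ to $x+[a]$,
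and lies over the time interval $J(e)=[\ell(x),\ell(x)+\ell_a)$. Let
$\sigma e$ be the path that starts at $Ax$ and spells $\varphi(a)$. The
time intervals of its edges partition $\lambda J(e)$.

Let $Y$ be the set of \emph{pointed edges} $(e,t)$ with $t\in J(e)$,
equipped with Lebesgue measure on each edge. We define
$\sigma(e,t)=(e',\lambda t)$, where $e'$ is the edge of $\sigma e$ over
$\lambda t$. The group $\Gamma$ acts on $Y$ by translation, shifting
time by $\ell(\gamma)$, and $\sigma(y+\gamma)=\sigma y+A\gamma$. The map
$\sigma$ is onto because $A\Gamma=\Gamma$, and it takes null sets to
null sets.

Let $x_j(y)$ be the initial vertex of the edge of $\sigma^j y$. Then
$x_{j+1}=Ax_j+p_j$, where $p_j$ is the class of a prefix of some
$\varphi(a)$, as in the expansions of Dumont and Thomas \cite{DT}.
Summing geometric series shows that
\[
   \xi(y)\,=\,\lim_{j\to\infty}A^{-j}x_j(y)^{\un}
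\]
exists, and that there is a constant $\kappa$ with
\begin{equation}\label{eq:bounds}
   |\xi(y)-x_0(y)^{\un}|\le\kappa \quad\text{and}\quad
   |x_j(y)^{\st}-A^jx_0(y)^{\st}|\le\kappa
\end{equation}
for all $y$ and $j$. We have $\xi(\sigma y)=A\xi(y)$ and
$\xi(y+\gamma)=\xi(y)+\gamma^{\un}$, and the time of $y$ is
$\ell(\xi(y))$.

A \emph{site} is a non-empty fibre of $\xi$. If $y$ and $y'$ belong to
one site, \eqref{eq:bounds} gives
\begin{equation}\label{eq:close}
   |x_j(y)-x_j(y')|\,\le\, 4\kappa+
   \bigl|A^j\bigl(x_0(y)-x_0(y')\bigr)^{\st}\bigr| .
\end{equation}
Conversely, if $x_j(y)-x_j(y')$ is bounded, then $\xi(y)=\xi(y')$. We
say that $y$ and $y'$ belong to the same \emph{layer} if
$\sigma^jy=\sigma^jy'$ for some $j$. Each site is a union of layers, and
$\sigma$ induces bijections on the set of sites and on the set of
layers. The number of layers in a site is uniformly bounded. Indeed, by
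\eqref{eq:close}, representatives of finitely many distinct layers of a
site are eventually mapped to distinct edges whose initial vertices are
at most $4\kappa+1$ apart.

\begin{lemma}\label{lem:ergodic}
  A measurable function on $Y$ that is constant on layers and almost
  everywhere $\Gamma$-invariant is almost everywhere constant.
\end{lemma}

\begin{proof}
  After discarding an $\ell(\Gamma)$-invariant null set of times, the
  function descends to $Y/\Gamma$, which is the disjoint union of the
  intervals $[0,\ell_a)$. There, $\sigma$ induces a piecewise affine
  Markov map $f$. If $\sigma^jy=\sigma^jy'+\gamma$, then $y$ and
  $y'+A^{-j}\gamma$ lie in one layer. The function is therefore constant
  on the fibres of every $f^j$, so it is measurable for the tail
  $\sigma$-algebra of $f$. With Lebesgue measure, $f$ is the shift of a
  finite Markov chain with primitive transition matrix. Its tail
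  $\sigma$-algebra is trivial.
\end{proof}

In particular, the number of layers in the site of $y$ is almost
everywhere equal to a constant, which we call $m$. Our aim is to prove
$m=1$.

\section{Chains and the return module}\label{sec:chains}

Let $R=\ZZ[\Gamma]$, with monomials $z^{\gamma}$, and let $C$ be the
free abelian group on the edges. It is a free $R$-module with one
generator per letter. The boundary map $\partial\colon C\to R$ is given
by $\partial(x,a)=z^{x+[a]}-z^x$. Substitution acts on $R$ by
$z^\gamma\mapsto z^{A\gamma}$ and semilinearly on $C$, and it commutes
with $\partial$. The total length $L\colon C\to\ell(\Gamma)$ is the
additive map with $L(x,a)=\ell_a$.

We now measure how unevenly a chain is spread over the layers. Given
$c=\sum_e c_e\,e$ and a pointed edge $y$ with time $t$, set
\begin{equation}\label{eq:delta}
   (\delta c)(y)\,=\; m\!\!\sum_{(e,t)\in\,\mathrm{layer}(y)}\!\! c_e
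   \;\;-\!\!\sum_{(e,t)\in\,\mathrm{site}(y)}\!\! c_e .
\end{equation}
This function is constant on layers, and its values on the layers of
almost every site add up to zero. The same formula makes sense for edges
restricted to subintervals of time, and for infinite chains with
finitely many edges over each bounded time interval.

Let $\cF$ be the $R$-module of measurable integer-valued functions on
$Y$, modulo null sets. Then $\delta\colon C\to\cF$ is $R$-linear. Put
$N=\ker\delta$ and $B=\delta(C)\simeq C/N$. Since
$(\delta\sigma c)(\sigma y)=(\delta c)(y)$, we have
$\sigma N\subseteq N$.

\begin{lemma}\label{lem:torsion}
  The $R$-module $B$ is torsion-free.
\end{lemma}

\begin{proof}
  We have $\Gamma\cap E^{\st}=\{0\}$, so there is a linear form $\theta$
  on $E^{\un}$ for which $\gamma\mapsto\theta(\gamma^{\un})$ is
  injective. Let $\delta c\ne0$. By \eqref{eq:bounds}, $\theta\circ\xi$
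  is bounded on the set where $\delta c$ does not vanish. Let $\theta_0$
  be its essential infimum on that set.

  Let $0\neq F\in R$. After multiplying by a monomial, we may assume
  that $F$ has a constant term $F_0\ne0$, and that all other terms
  $z^\gamma$ satisfy $\theta(\gamma^{\un})\ge\varepsilon$ for some
  $\varepsilon>0$. On the set $\{\theta\circ\xi<\theta_0+\varepsilon\}$,
  we then have $F\,\delta c=F_0\,\delta c$ almost everywhere. Hence
  $F\,\delta c\ne0$.
\end{proof}

\begin{lemma}\label{lem:length}
  Let $c\in C$ and $\gamma\in\Gamma$ with $\ell(\gamma)\ne0$. If
  $(z^{\beta}-1)\,\delta c\in(z^{\gamma}-1)B$ for all $\beta\in\Gamma$,
  then $L(c)\in m\,\ell(\Gamma)$. In particular,
  $L(N)\subseteq m\,\ell(\Gamma)$.
\end{lemma}

\begin{proof}
  The periodic chain $\bar c=\sum_{j\in\ZZ}z^{j\gamma}c$ has finitely
  many edges over each bounded time interval. By assumption,
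  $(z^\beta-1)\,\delta\bar c$ is a telescoping sum, so it vanishes for
  all $\beta$. By Lemma~\ref{lem:ergodic}, $\delta\bar c$ is constant.
  The constant is zero, because the sum over the layers of a site is
  zero.

  By \eqref{eq:delta}, for almost every $t$, the coefficients of
  $\bar c$ in each site over $t$ add up to a multiple of $m$. The same
  is then true of the sum of the coefficients of all edges over $t$.
  This sum is a step function of $t$ with jumps in $\ell(\Gamma)$, and
  its integral from $0$ to $|\ell(\gamma)|$ is $L(c)$.
\end{proof}

Next, we need many elements of $N$. They will come from $m$ paths that
run side by side and occupy all layers. In the Pisot case, these are the
familiar tuples of non-coincident tilings from \cite{BKw1,Barge}. Here,
we obtain them from Lebesgue's density theorem.

\begin{lemma}\label{lem:bundles}
  There are an integer $q\ge1$, a function $\eta\in\cF$ and an element
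  $w\in R$ with coefficient sum $m$ such that, for every
  $\gamma\in q\Gamma$, some chain $b_\gamma\in C$ satisfies
  \[
     \delta b_\gamma=(z^\gamma-1)\,\eta \qquad\text{and}\qquad
     \partial b_\gamma=(z^\gamma-1)\,w .
  \]
\end{lemma}

\begin{proof}
  For a tuple of edges $\mathbf e=(e_1,\dots,e_m)$, put
  $J(\mathbf e)=\bigcap_iJ(e_i)$. Let $W(\mathbf e)$ be the set of
  $t\in J(\mathbf e)$ for which the $(e_i,t)$ represent each layer of
  one site exactly once. We call $\mathbf e$ a \emph{bundle} if
  $J(\mathbf e)$ is non-empty and $W(\mathbf e)$ has full measure in it.

  For $t\in J(\mathbf e)$, the edges of the $\sigma^j(e_i,t)$ form a
  tuple $\mathbf e'$, which we call a descendant of order $j$. It
  satisfies
  \[
     J(\mathbf e')\subseteq\lambda^jJ(\mathbf e)
     \qquad\text{and}\qquad
     W(\mathbf e')=J(\mathbf e')\cap\lambda^jW(\mathbf e).
  \]
  By \eqref{eq:close}, the descendants of $\mathbf e$ with non-empty
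  $W$, of all orders, fall into finitely many translation classes.

  There are only countably many tuples, so some $W(\mathbf e)$ has
  positive measure. Follow the descendants at a density point
  $t\in W(\mathbf e)$. The intervals $\lambda^{-j}J(\mathbf e')$ contain
  $t$ and shrink to it, so the proportion of $W(\mathbf e')$ in
  $J(\mathbf e')$ tends to $1$. It takes finitely many values, and hence
  equals $1$ eventually. Thus a bundle exists. From now on, let
  $\mathbf e$ be one. All its descendants are bundles, and they fall
  into finitely many translation classes, say $h$.

  For a bundle $\mathbf e'$, let $w(\mathbf e')$ be the sum of the
  monomials of its $m$ terminal vertices. Let $\eta(\mathbf e')$ be the
  result of applying $\delta$ to the sum of its edges, each restricted
  to the times $t\ge\min J(\mathbf e')$. Both definitions commute with
  translations.

  Fix $j$, and list the descendants of order $j$ in the order of time.
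  From one of them, $\mathbf e'$, to the next, $\mathbf e''$, some edges
  are replaced by their successors on the paths $\sigma^je_i$. If $c$ is
  the sum of these new edges, then
  \[
     \partial c=w(\mathbf e'')-w(\mathbf e') \qquad\text{and}\qquad
     \delta c=\eta(\mathbf e'')-\eta(\mathbf e').
  \]
  The second identity holds because $\delta$ annihilates the sum of the
  edges of $\mathbf e'$, restricted to $J(\mathbf e')$. Consequently,
  the pairs $(\eta,w)$ of all descendants of order $j$ define one and
  the same element of the $R$-module
  \[
     (\cF\oplus R)\big/\{(\delta c,\partial c): c\in C\}.
  \]
  Let $\Gamma_j\subseteq\Gamma$ be the stabilizer of this element. The
  lemma follows once some $\Gamma_j$ has finite index.

  If two descendants of order $j$ differ by a translation, the latter
  lies in $\Gamma_j$. The first components of these descendants
  therefore form a path whose edges start in at most $h$ cosets of
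  $\Gamma_j$. This path spells a legal word whose length tends to
  infinity with $j$. By primitivity, we can choose $j$ so that the word
  contains $\varphi^i(a)$, followed by a further letter, for all
  $a\in\cA$ and all $0\le i\le h^{2|\cA|}$.

  Suppose that a non-zero homomorphism $\chi\colon\Gamma\to\ZZ$ vanishes
  on $\Gamma_j$. Each $\chi(A^i[a])$, for $i$ in the above range, is
  then a difference of two out of at most $h$ fixed integers. Two of the
  forms $\chi\circ A^i$ must thus be equal. This is impossible, since
  $A^i-A^{i'}$ is invertible over $\QQ$ for $i\ne i'$. So $\Gamma_j$ has
  finite index.
\end{proof}

\section{Embedding tilings of the line}\label{sec:embed}

The module $C$ has $|\cA|$ generators, while the cohomology has only
$d$. To discard the surplus, we complete at a prime and pass to an
idempotent limit of powers of $\sigma$. Such limits are a standard tool
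in the profinite theory of substitutions \cite{AC,GO}. We use the
following facts about the completion of a Noetherian ring at a maximal
ideal. Completion is exact on finitely generated modules, each such
module has dense image in its completion, and finitely generated
projective modules over the completed ring are free.

\begin{theorem}\label{thm:one}
  Almost every site consists of a single layer, that is, $m=1$.
\end{theorem}

\begin{proof}
  Suppose that a prime $p$ divides $m$. Since $\ell(\Gamma)$ is a
  non-zero free abelian group, we can choose a basis
  $\gamma_1,\dots,\gamma_d$ of $\Gamma$ with
  \begin{equation}\label{eq:choice}
     \ell(\gamma_1)\notin p\,\ell(\Gamma).
  \end{equation}
  Put $X_i=z^{\gamma_i}-1$ and $\fm=(p,X_1,\dots,X_d)$, and denote
  $\fm$-adic completions by a hat. The ring
  $\widehat R=\ZZ_p[[X_1,\dots,X_d]]$ is a domain, with fraction field
  $\mathbb K$, say. By Lemma~\ref{lem:torsion}, $B$ embeds in a free
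  $R$-module of finite rank. Hence $\widehat B=\widehat C/\widehat N$ is
  torsion-free, and embeds in $\widehat B\otimes\mathbb K$.

  The ideal $\fm$ is $\sigma$-invariant. On each of the finite sets
  $C/\fm^kC$, the sequence $\sigma^{j!}$ is eventually constant and
  idempotent. On $R/\fm^k$, it is eventually the identity, because $A$
  is invertible. The limit is thus an $\widehat R$-linear idempotent $P$
  on $\widehat C$, with
  \[
     \partial P=\partial \qquad\text{and}\qquad
     P\widehat N\subseteq\widehat N .
  \]
  The module $P\widehat C$ is free. Its rank is the rank of $P$ on
  $C/\fm C=(\ZZ/p\ZZ)^{\cA}$, which is the number of non-zero
  eigenvalues of $M$ modulo $p$, with multiplicity. The characteristic
  polynomials of $M$ and $A$ differ by a power of the variable, and
  $\det A=\pm1$. Therefore,
  \begin{equation}\label{eq:rank}
     \operatorname{rank}P\widehat C\,=\,d .
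  \end{equation}

  As the $[a]$ generate $\Gamma$, there are chains $\pi_i\in C$ with
  $\partial\pi_i=X_i$. Put $c_i=P\pi_i$. We have
  $\partial(\fm\widehat C)\subseteq\fm^2\widehat R$, and the $X_i$ are
  linearly independent in $\fm/\fm^2$. So the $c_i$ are independent
  modulo $\fm\widehat C$. By \eqref{eq:rank} and Nakayama's lemma, they
  form a basis of $P\widehat C$.

  Now take the chains $b_i=b_{q\gamma_i}$ from Lemma~\ref{lem:bundles},
  put $Z_i=z^{q\gamma_i}-1$, and write $Pb_i=\sum_j\alpha_{ij}c_j$.
  Taking boundaries gives
  \[
     Z_i\,w\,=\,\sum_j\alpha_{ij}X_j .
  \]
  The linear terms of this identity show that the constant term of the
  matrix $(\alpha_{ij})$ is $qm$ times the identity. Its determinant is
  thus a non-zero element of $\widehat R$, and the $Pb_i$ form a basis
  of $P\widehat C\otimes\mathbb K$.

  By Lemma~\ref{lem:bundles}, $Z_1b_i-Z_ib_1$ lies in $N$, so that
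  $Z_1\,\delta Pb_i=Z_i\,\delta Pb_1$. With $v=(Z_1w)^{-1}\delta Pb_1$
  in $\widehat B\otimes\mathbb K$, this reads
  $\delta Pb_i=(\partial Pb_i)\,v$. By linearity,
  $\delta c=(\partial c)\,v$ for all $c\in P\widehat C$. In particular,
  \begin{equation}\label{eq:flat}
     X_i\,\delta c_1\,=\,X_1\,\delta c_i \quad\text{in }\widehat B,
     \qquad 1\le i\le d .
  \end{equation}

  This is a linear system with coefficients in $R$. By exactness of
  completion, its solutions in $B^d$ are dense among those in
  $\widehat B^d$. Hence there are finite chains $c_i'\in C$ with
  $X_i\,\delta c_1'=X_1\,\delta c_i'$ and
  $\delta c_1'\equiv\delta c_1$ modulo $\fm\widehat B$. Every
  $z^\beta-1$ lies in the ideal generated by the $X_i$, so
  Lemma~\ref{lem:length} yields $L(c_1')\in p\,\ell(\Gamma)$.

  By the last statement of that lemma, $L$ induces a homomorphism
  \[
     \bar L\colon\; \widehat B/\fm\widehat B\,=\,B/\fm B
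     \,\longrightarrow\,\ell(\Gamma)/p\,\ell(\Gamma),
  \]
  and we have just shown that $\bar L(\delta c_1)=0$. On the other hand,
  for large $j$, this class is represented by
  $L(\sigma^{j!}\pi_1)=\ell(A^{j!}\gamma_1)$, and
  $A^{j!}\gamma_1\equiv\gamma_1$ modulo $p\Gamma$. This contradicts
  \eqref{eq:choice}.
\end{proof}

It remains to return from paths to tilings. The first part of the next
proof is the shadowing argument that underlies the construction of $G$
in \cite{BG}.

\begin{theorem}\label{thm:line}
  For every primitive, aperiodic and homologically hyperbolic
  substitution on the line, one has $G^{-1}(G(T))=\{T\}$ for
  $\mu$-almost all $T\in\Omega$. Thus, Conjecture\/ {\rm (A)} holds for
  $n=1$.
\end{theorem}

\begin{proof}
  Let the origin lie at position $s\in[0,\ell_a)$ in a tile of type $a$
  of $T$. Then $G_0(T)=(s/\ell_a)[a]$ defines a continuous map
  $\Omega\to E/\Gamma$, which induces the identification of
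  $\operatorname{Hom}(\Gamma,\ZZ)$ with $\check H^1(\Omega,\ZZ)$.
  Identify $\TT^d$ with $E/\Gamma$ so that $G^*=G_0^*$. Then
  $G\circ\Phi=A\circ G$. Moreover, $G-G_0$ is null-homotopic, so it
  lifts to a continuous map $u\colon\Omega\to E$. This gives a bounded
  lift
  \[
     \widetilde G(T)\,=\,(s/\ell_a)[a]+u(T)
  \]
  of $G$. Let $p(T)$ be the class of the prefix of $\varphi(a)$ that
  precedes the tile of $\Phi T$ at the origin, and consider
  \[
     A\widetilde G(T)-p(T)-\widetilde G(\Phi T)\,\in\,\Gamma .
  \]
  The terms without $u$ add up to a function of $(a,s)$ that is
  continuous along each tile and vanishes at both ends. The whole
  expression is therefore continuous on the connected space $\Omega$,
  and hence constant.

  Suppose that $G(T')=G(T)$. The sequence
  $v_j=\widetilde G(\Phi^jT)-\widetilde G(\Phi^jT')$ in $\Gamma$ is
  bounded and satisfies
  \[
     v_{j+1}\,=\,Av_j+p(\Phi^jT')-p(\Phi^jT).
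  \]
  Lift the tiles of $T$ and $T'$ at the origin, with the origin as
  marked point, to pointed edges $y$ and $y'$ with initial vertices $0$
  and $v_0$. By induction, $x_j(y')-x_j(y)=v_j$, so $y$ and $y'$ lie in
  one site.

  The image of $\mu$ on $Y/\Gamma$ is equivalent to Lebesgue measure.
  For almost every $T$, the site of $y$ is thus a single layer by
  Theorem~\ref{thm:one}, and no $\Phi^jT$ has a vertex at the origin.
  For some $j$, the tilings $\Phi^jT$ and $\Phi^jT'$ then share a tile
  with the origin in its interior, so their distance tends to zero under
  further inflation.

  Let $\Delta(T)$ be the diameter of $G^{-1}(G(T))$, which is a bounded,
  upper semicontinuous function. The fibres of $G$ are finite, and
  $\Phi$ maps fibres onto fibres. Hence $\Delta(\Phi^jT)\to0$ almost
  everywhere. Since $\mu$ is $\Phi$-invariant, dominated convergence
  gives $\int\Delta\,\mathrm{d}\mu=0$.
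\end{proof}

\begin{remark}
  For a non-Pisot example, take any proper substitution whose matrix is
  a power of
  $\left(\begin{smallmatrix}0&1&0\\1&0&1\\0&1&1\end{smallmatrix}\right)$.
  The latter has characteristic polynomial $x^3-x^2-2x+1$, with roots
  near $1.802$, $-1.247$ and $0.445$. The flow is weakly mixing, and yet
  almost every tiling is determined by one point of $\TT^3$.

  It is essential that $\Gamma$ accounts for all of $\check H^1$, which
  is what \eqref{eq:rank} expresses. For a smaller torus, the
  multiplicity can exceed $1$; see \cite[Ex.~12]{BG}. \exend
\end{remark}

\section{Covers that the first cohomology does not see}\label{sec:covers}

Our counterexamples are finite covers, obtained by labeling vertices
according to a following rule. Such covers are studied systematically by
G\"ahler, Liu and Sadun \cite{GLS}, who show that a regular cover of the
Fibonacci hull has pure-point spectrum precisely when its deck group is
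abelian. Our task is to find covers that destroy pure-point spectrum
without enlarging $\check H^1$. We first record the general properties
that we need, allowing covers that are not regular.

Let $\varphi$ be proper, primitive and aperiodic, with a Pisot factor
$\lambda$ that need not be a unit. Let $\Omega$ be its hull, $\cE$ the
group of eigenvalues of the flow, and $\FF=\pi_1(K)$ the free group on
$\cA$. Suppose that $\FF^n$ acts transitively from the right on a finite
set $S$, and that
\begin{equation}\label{eq:compatible}
   \text{in each of the $n$ factors, $\varphi(a)$ acts in the same way
   as $a$, for all $a\in\cA$.}
\end{equation}
Let $K_S\to K^n$ be the cover with fibre $S$, let $H\subseteq\FF^n$ be a
stabilizer, and let $\ell\colon\FF^n\to\RR^n$ record the signed lengths
of $n$ words.

The elements of $\Omega^n$ are tilings of $\RR^n$ by boxes. Label their
vertices by elements of $S$ so that, along an edge of type $a$ in the
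$i$th direction, the label changes by the action of $a$ in the $i$th
factor. One label can be chosen freely, and it determines all others.
The space $\Omega_S$ of labeled tilings is thus an $|S|$-fold cover of
$\Omega^n$. A prototile is a box together with the label of its lowest
corner.

\begin{lemma}\label{lem:cover}
  The space $\Omega_S$ is the hull of a primitive, aperiodic inflation
  rule with factor $\lambda$ and finite local complexity, and it is the
  inverse limit of $K_S$ under this rule. Its group of eigenvalues is
  \[
     \cE_S=\bigl\{\beta\in\RR^n : \langle\beta,\lambda^jv\rangle\to0
     \bmod 1 \text{ for all } v\in\ell(H)\bigr\},
  \]
  and one has\/ $\crk(\Omega_S)\,[\cE_S:\cE^n]=|S|\,\crk(\Omega)^n$.
\end{lemma}

\begin{proof}
  Inflate a box by $\varphi$ in each direction, keep the label of its
  lowest corner, and fill in the other labels. By \eqref{eq:compatible},
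  all corners keep their labels, so this rule is consistent.

  Let $\omega$ be the one-sided fixed word of $\varphi$. If $u$ and $u'$
  are prefixes of $\omega$, so is $\varphi^j(u)u'$ for large $j$, by
  properness. In each factor, the permutations of $S$ induced by
  prefixes are thus closed under multiplication, and form a group. For
  each letter $a$, there are prefixes $u'$ and $u'a$, so this group is
  the whole image of the factor. The prefixes $\varphi^j(u)u'$ then show
  that each of its elements comes from a prefix followed by $a$.
  Consequently, every supertile of high order contains every box with
  every label, and the rule is primitive.

  Each patch of a tiling in $\Omega^n$ lies in a supertile, and all
  labelings of the latter occur. So the hull is all of $\Omega_S$.
  Aperiodicity and finite local complexity are inherited from
  $\Omega^n$. The induced map of $K_S$ is bijective on fibres. Its
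  inverse limit is therefore the pullback of $K_S$ to $\Omega^n$, which
  is $\Omega_S$.

  Fix a labeled tiling, and let $D$ be the group generated by the
  differences of equally labeled vertices. A path between two such
  vertices is a loop in $K_S$, so $D\subseteq\ell(H)$. Conversely, the
  position of a vertex modulo $D$ depends only on its label, and every
  edge of $K_S$ occurs in the tiling. Hence $\ell(H)\subseteq D$. After
  one inflation, equally labeled vertices become lowest corners of equal
  tiles, by properness. The return vectors between equal tiles thus
  generate a group between $\lambda\,\ell(H)$ and $\ell(H)$. By
  Solomyak's criterion \cite{Sol}, $\beta$ is an eigenvalue if and only
  if $\langle\beta,\lambda^jv\rangle\to0 \bmod 1$ for all return vectors
  $v$, and all eigenfunctions are continuous. This gives $\cE_S$.

  The maximal equicontinuous factors of $\Omega_S$ and $\Omega^n$ are
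  the duals of $\cE_S$ and $\cE^n$, and the natural map between them has
  degree $[\cE_S:\cE^n]$. The last formula follows by counting, in two
  ways, the preimages in $\Omega_S$ of a Haar-generic point of the dual
  of $\cE^n$.
\end{proof}

\begin{theorem}\label{thm:higher}
  For all $n\ge2$ and $m\ge2$, there is a primitive, aperiodic,
  self-similar tiling of\/ $\RR^n$ by labeled boxes that meet face to
  face, with a power of the golden ratio as inflation factor, whose hull
  satisfies
  \[
     \check H^1(\Omega_S,\ZZ)\simeq\ZZ^{2n} \qquad\text{and}\qquad
     \crk(\Omega_S)=m .
  \]
  Its spectrum is not pure point, and its geometric realization is
  almost everywhere $m$-to-one. Thus, Conjectures\/ {\rm (A)} and\/
  {\rm (B)} fail in every dimension $n\ge2$.
\end{theorem}

\begin{proof}
  Let $\tau$ be the golden ratio, and consider
  \[
     \varphi_0\colon\quad a\mapsto baaba,\qquad b\mapsto baa,
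  \]
  with tile lengths $\tau$ and $1$. This proper substitution is
  conjugate, by the letter $a$, to the cube of the Fibonacci
  substitution $a\mapsto ab$, $b\mapsto a$. It is therefore an
  automorphism of $\FF$, and its hull is the Fibonacci hull, for which
  $\crk(\Omega)=1$ and $\cE\simeq\ZZ^2$.

  Let $Q$ be the group of upper unitriangular $3{\times}3$ matrices over
  $\ZZ/m\ZZ$. It has order $m^3$ and abelianization $(\ZZ/m\ZZ)^2$. Let
  $\rho\colon\FF\to Q$ send $a$ and $b$ to its two standard generators.
  Since $\varphi_0$ permutes the finite set $\operatorname{Hom}(\FF,Q)$,
  some power $\varphi$ of $\varphi_0$ satisfies
  $\rho\circ\varphi=\rho$. Take $S=Q$, with the action
  \[
     s\cdot(u_1,\dots,u_n)\,=\,\rho(u_2)^{-1}\,s\,\rho(u_1).
  \]
  It is transitive and satisfies \eqref{eq:compatible}.

  We compute $H^1(K_S,\CC)=H^1(K^n,\CC[S])$ representation by
  representation. As a module for the first two factors, $\CC[S]$ is the
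  direct sum of the $V\otimes V^*$, where $V$ runs through the
  irreducible representations of $Q$. If $V$ is non-trivial, then
  $H^0(K,V)=H^0(K,V^*)=0$. In the K\"unneth formula, each term of total
  degree $1$ contains one of these two groups as a factor. So only the
  trivial representation contributes, and
  \[
     H^1(K_S,\CC)\,=\,H^1(K^n,\CC)\,=\,\CC^{2n}.
  \]
  The group $H^1(K_S,\ZZ)$ is thus free of rank $2n$. Inflation acts on
  it with determinant $\pm1$, so the direct limit is $\ZZ^{2n}$. The
  eigenvalues are $\lambda$ and its algebraic conjugate, and the
  hypotheses of (A) and (B) hold.

  The stabilizer of $1\in S$ is $H=\{\rho(u_1)=\rho(u_2)\}$. If
  $\rho(u_1)$ and $\rho(u_2)$ agree in the abelianization of $Q$, they
  can be made equal by multiplying $u_1$ by an element of $[\FF,\FF]$,
  which has length zero. Therefore,
  \[
     \ell(H)\,=\,\{v\in\ZZ[\tau]^n : v_1-v_2\in m\ZZ[\tau]\}.
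  \]
  In the first two coordinates, this module has the $\ZZ[\tau]$-basis
  $(1,1)$, $(0,m)$. By Lemma~\ref{lem:cover}, $\beta\in\cE_S$ if and
  only if $\beta_1+\beta_2$, $m\beta_2$ and $\beta_3,\dots,\beta_n$ lie
  in $\cE$. Hence $[\cE_S:\cE^n]=m^2$, and $\crk(\Omega_S)=m^3/m^2=m$.
  The remaining claims follow from the facts recalled in
  Section~\ref{sec:intro}.
\end{proof}

\begin{remark}
  For $n=m=2$, the group $Q$ is dihedral of order $8$, and we obtain a
  planar counterexample with $32$ labeled rectangles. Its first
  cohomology has rank $4$, with two expanding and two contracting
  directions, exactly as for the Spectre. The separate verification of
  pure-point spectrum in \cite{BGMS} thus cannot be replaced by an
  appeal to these properties of $\check H^1$.

  The extra sheets do show up in degree two. For $n=2$, the Euler
  characteristic of $K_S$ is $m^3$, and inflation is a homotopy
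  equivalence. So $\check H^2(\Omega_S,\QQ)$ has dimension $m^3+3$,
  compared with $4$ for $\Omega^2$. \exend
\end{remark}

\section{The coincidence rank need not divide the norm}\label{sec:norm}

Let us return to the line and drop unimodularity. A substitution with
Pisot factor $\lambda$ is \emph{homological Pisot} if
$\dim\check H^1(\Omega,\QQ)=\deg\lambda$. Such substitutions can have
coincidence rank $3$, as was shown in \cite{BBJS} for norms divisible by
$3$. According to \cite[Conj.~3]{Barge} and \cite[Conj.~2.2.3]{Adi}, the
coincidence rank should always divide the norm of $\lambda$. The earlier
formulation in \cite{BBJS} allows a power of the norm. Our examples are
consistent with that version, but they show that no fixed power
suffices.

We will prescribe the matrix of a covering substitution first, and find
its words afterwards. Let $Q$ be the alternating group on $m\ge8$
points, acting on row vectors in $\ZZ^m$ by permutation matrices. Let
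$V\subset\ZZ^m$ consist of the vectors with sum zero, and let $\Lambda$
be the ring of integer $m{\times}m$ matrices whose row and column sums
are all equal.

Given a surjection $\rho\colon\FF\to Q$, the $1$-chains of the Cayley
graph of $Q$ are the tuples $(F_y)_{y\in\cA}$ in $\ZZ[Q]$, with boundary
$\sum_yF_y(\rho(y)-1)$. The chain traced by a word, starting at $1$,
consists of the images of its Fox derivatives \cite{Fox}.

\begin{lemma}\label{lem:lift}
  Let $x\in\cA$, and let $(J_y)_{y\in\cA}$ be matrices in $\Lambda$ with
  $\sum_yJ_y(\rho(y)-1)=\rho(x)-1$. Then $(J_y)$ is the image of a
  $1$-chain of the Cayley graph with boundary $\rho(x)-1$.
\end{lemma}

\begin{proof}
  We first show that $\ZZ[Q]\to\Lambda$ is onto. By K\"onig's theorem,
  $\Lambda$ is spanned by all permutation matrices, so it is enough to
  obtain one transposition $s$. We calculate modulo the image of
  $\ZZ[Q]$. Disjoint transpositions satisfy $s+s'=1+ss'\equiv0$ as
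  matrices. Any two transpositions are disjoint from a common third, so
  all are congruent, and $2s\equiv0$. The three transpositions of a
  triple have the same sum as its three even permutations, so
  $3s\equiv0$. Hence $s\equiv0$.

  Next, we claim that $H_1(Q,\Lambda)=0$, with $Q$ acting by right
  multiplication. Taking the first row gives an exact sequence
  \[
     0\longrightarrow V^{m-2}\longrightarrow\Lambda
      \longrightarrow\ZZ^m\longrightarrow0 .
  \]
  By Shapiro's lemma, $H_i(Q,\ZZ^m)=H_i(Q_0,\ZZ)$, where the point
  stabilizer $Q_0$ is the alternating group on $m-1$ points. This
  vanishes for $i=1$, as $Q_0$ is perfect. From $\ZZ^m/V\simeq\ZZ$, we
  then see that $H_1(Q,V)$ is the cokernel of
  $H_2(Q_0,\ZZ)\to H_2(Q,\ZZ)$. By Schur's theorem \cite{Schur},
  $H_2(Q,\ZZ)\simeq\ZZ/2\ZZ$, and double transpositions lift to elements
  of order $4$ in the corresponding double cover. That cover does not
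  split over the perfect group $Q_0$, so the map on $H_2$ is non-zero,
  hence onto. This proves the claim.

  Now subtract from $(J_y)$ the image of the edge of type $x$ that
  starts at $1$. What remains is a $1$-cycle with coefficients in
  $\Lambda$. The chain complex of the Cayley graph is the beginning of a
  free resolution of $\ZZ$. By the claim, our cycle is therefore a
  $\Lambda$-linear combination of images of cycles of the Cayley graph.
  Lifting the coefficients to $\ZZ[Q]$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:norm}
  For every $k\ge3$, there is a primitive, aperiodic substitution with
  an integer inflation factor $\lambda\equiv2\bmod4$ and one-dimensional
  first rational cohomology, whose coincidence rank is divisible by
  $2^k$.
\end{theorem}

\begin{proof}
  Let $m=2^k$, $S=\ZZ/m\ZZ$ and $\cA=\{a,b,c\}$. Choose $\rho$ so that
  $\rho(a)$ and $\rho(b)$ generate $Q$, while $\rho(c)=1$. Let $U$ be
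  the $m{\times}m$ matrix of ones, and let $\Xi$ be the adjacency matrix
  of the de Bruijn graph, with edges from $i$ to $2i$ and $2i+1$. Its
  row and column sums are $2$, and $\Xi^k=U$. So $\Xi$ is nilpotent on
  $V$.

  The image of the map $V^{\cA}\to V$,
  $(v_y)\mapsto\sum_yv_y(\rho(y)-1)$, contains $v(g-1)$ for all $v\in V$
  and $g\in Q$. Since $Q$ is doubly transitive, these vectors include
  all differences of standard basis vectors. The map is thus onto, and
  has an additive right inverse $v\mapsto(\psi_y(v))_y$. Let $J^0_{xy}$
  be the matrix of the map $v\mapsto\psi_y\bigl(v(\rho(x)-1)\bigr)$ on
  $\ZZ^m$. Its row and column sums vanish. With
  \[
     (\ell_a,\ell_b,\ell_c)=(m,m,1) \qquad\text{and}\qquad
     (r_a,r_b,r_c)=(m,m,2),
  \]
  define
  \[
     J_{cc}=\Xi \qquad\text{and}\qquad
     J_{xy}=J^0_{xy}+\frac{\ell_xr_y}{m}\,U
     \quad\text{for }(x,y)\ne(c,c).
  \]
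  Then $J_{xy}$ lies in $\Lambda$, with row sums $\ell_xr_y$, and
  $\sum_yJ_{xy}(\rho(y)-1)=\rho(x)-1$.

  For each $x$, lift $(J_{xy})_y$ by Lemma~\ref{lem:lift}. Then add
  $j\ell_xr_y$ to the coefficient of every edge of type $y$, with one
  $j$ so large that all coefficients become at least $3$. This preserves
  the boundary, and changes $J_{xy}$ by a multiple of $U$. Remove one
  copy of the $a$-edge that starts at $1$, and one of the $a$-edge that
  ends at $\rho(x)$. The rest is positive on the whole Cayley graph, so
  it is traced by an Euler path. The full chain is therefore traced by a
  word $\varphi(x)$ that begins and ends with $a$, and
  $\rho(\varphi(x))=\rho(x)$.

  The word $\varphi(x)$ contains the letter $y$ exactly
  $(1+j|Q|)\,\ell_xr_y$ times. So $\varphi$ is proper and primitive, its
  matrix has rank one, and
  \[
     \lambda\,=\,(1+j|Q|)(2m^2+2)\,\equiv\,2 \bmod 4 .
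  \]
  Suppose that its fixed word were periodic, with shortest period word
  $u$. For large $i$, all $\varphi^i(x)$ would begin with $u$, which
  occurs only at multiples of the period. They would thus all be powers
  of $u$, and $Q$ would be cyclic. So $\varphi$ is aperiodic, and
  Lemma~\ref{lem:cover} applies with $n=1$.

  The inflation of $K_S$ acts on $1$-chains by the block matrix
  $(J_{xy})$, up to multiples of $U$ in each block. The space
  $H_1(K_S,\QQ)$ splits into the chains that are constant on fibres and
  the cycles $(v_a,v_b,v_c)$ with entries in $V\otimes\QQ$. On the first
  summand, inflation acts by the matrix of $\varphi$, whose only
  non-zero eigenvalue is $\lambda$. On the second, $U$ acts as zero, and
  so does $(J^0_{xy})$, because $\sum_xv_x(\rho(x)-1)=0$. There,
  inflation is the nilpotent map $(v_a,v_b,v_c)\mapsto(0,0,v_c\Xi)$.
  Hence $\dim\check H^1(\Omega_S,\QQ)=1$.

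  Finally, $Q$ is perfect, so $\ker\rho$ maps onto the abelianization of
  $\FF$. Thus $\ell(H)=\ell(\FF)$ and $\cE_S=\cE$, and
  Lemma~\ref{lem:cover} gives $\crk(\Omega_S)=2^k\crk(\Omega)$.
\end{proof}

\end{document}
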